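\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqh}{\F_{q^h}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{A short construction of small 3-fold blocking sets in $\mathrm{PG}(2,p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point set of a projective plane is a $t$-fold blocking set if every line contains at least $t$ of its points. Csajb\'ok, Kepes, Robin, S\'ogor, Wang and Williams proved that $\PG(2,q^h)$, $h\geq 2$, has $t$-fold blocking sets with $t(q^h+q^{h-1}+1)$ points for $t=2,3$. This is the conjectured minimum when $\Fq$ is the largest proper subfield and $q$ is large. Their proof treats $h=2$, $h=3$ and $h\geq4$ by different methods, and uses a computer for seven planes.

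We give a one-page proof, without a computer, that covers all $q$ and $h$ at once. We replace their cyclic shift of the coordinates by $(x:y:z)\mapsto(\gamma z:x:y)$. The unsuitable values of $\gamma$ then lie in $q-1$ affine $\Fq$-hyperplanes of $\Fqh$, too few to cover the field.
\end{abstract}

\section{Introduction}

A \emph{$t$-fold blocking set} of a finite projective plane is a point set of which every line contains at least $t$ points. For $t=1$ one speaks simply of a \emph{blocking set}. The union of $t$ pairwise disjoint blocking sets is a $t$-fold blocking set, so small examples arise whenever small blocking sets can be placed so as to avoid each other. In Desarguesian planes of non-prime order this is expected to give the optimum. The following conjecture was formulated by Csajb\'ok, Kepes, Robin, S\'ogor, Wang and Williams \cite{source}, building on conjectures of Sziklai \cite{linconj}.

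\begin{Conj}
Let $p$ be a prime, let $n>1$, and let $s$ be the least prime factor of $n$. If $p^{n/s}$ is sufficiently large in terms of $t$, then a smallest $t$-fold blocking set of $\PG(2,p^n)$ has size
\begin{equation}\label{bound}
t(p^n+p^{n(s-1)/s}+1).
\end{equation}
\end{Conj}

This note concerns only the existence of sets of this size. The main earlier constructions are the following; see \cite[Section 1]{source} for lower bounds and for unpublished work.
\begin{enumerate}
\item For $t=1$, the size \eqref{bound} is attained by the graph of the trace function together with the directions it determines, see \cite{Bsurvey}. As in \cite{source}, we call this the \emph{trace construction}.
\item For even $n$ one takes disjoint Baer subplanes. Blokhuis, Storme and Sz\H onyi \cite{mbs} proved that this is optimal when the plane is large in terms of $t$.
\item Bacs\'o, H\'eger and Sz\H onyi \cite{dbs1} found pairs of disjoint small blocking sets in planes of non-square order. De Beule, H\'eger, Sz\H onyi and Van de Voorde \cite{dbs2} attained \eqref{bound} for $t=2$ when $n$ is prime and $p>5$.
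\end{enumerate}
For $t=2,3$, existence was settled in full in \cite{source}.

\begin{Th}[{\cite[Theorem 1.2]{source}}]\label{main_pn}
Let $t\in\{2,3\}$. For all primes $p$ and all $n>1$, the plane $\PG(2,p^n)$ contains a $t$-fold blocking set of size \eqref{bound}.
\end{Th}

This is the case $q=p^{n/s}$, $h=s$ of the next statement.

\begin{Th}[{\cite[Theorem 1.3]{source}}]\label{main_qh}
Let $t\in\{2,3\}$. For all prime powers $q$ and all $h\geq2$, the plane $\PG(2,q^h)$ contains a $t$-fold blocking set of size $t(q^h+q^{h-1}+1)$.
\end{Th}

The proof in \cite{source} is the only one known to us. For $h=2$ it uses Baer subplanes. For $h\geq3$ it looks for a copy of the trace construction that is disjoint from its image under the cyclic shift $\sigma\colon(x:y:z)\mapsto(z:x:y)$. When $h\geq4$, such a copy is found by varying a linear functional. When $h=3$, the proof needs an estimate for the number of irreducible cubics for which an associated cubic is reducible. That estimate suffices for $q>10$, and the seven smaller values of $q$ are checked by computer.

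We give a single argument for all $q$ and $h$. Its framework is taken from \cite[Section 4]{source}: the form of the blocking set, the conditions \eqref{fcond} on the functional, the use of a projectivity of order $3$, and the comparison of coordinates in Theorem \ref{disjoint}. The new step is to keep the blocking set fixed and to vary the projectivity, within the family $(x:y:z)\mapsto(\gamma z:x:y)$. The conditions for disjointness are linear in $\gamma$, and the existence problem reduces to the inequality $(q-1)q^{h-1}<q^h$.

The whole proof is contained in Sections \ref{sec:prelim} and \ref{sec:main}, and it relies on no cited result. Section \ref{sec:shift} is a complement, showing how to return to the shift $\sigma$ when $h\geq3$.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power, let $h\geq 2$, and take any $\alpha\in\Fqh\setminus\Fq$. Choose an $\Fq$-linear functional $f\colon\Fqh\to\Fq$ with
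\begin{equation}\label{fcond}
f(1)=1,\qquad f(\alpha)=0,\qquad a:=f(\alpha^2)\neq0.
\end{equation}
If $1,\alpha,\alpha^2$ are linearly independent over $\Fq$, then all three values can be prescribed. Otherwise $\alpha^2=c_0+c_1\alpha$ with $c_0,c_1\in\Fq$, and $c_0\neq0$ as $\alpha\notin\Fq$. In this case we prescribe the first two values and get $a=c_0\neq 0$. Being a nonzero functional, $f$ takes each value in $\Fq$ exactly $q^{h-1}$ times.

Define
\[
\cL:=\{(x:f(x)+y\alpha:y)\ :\ x\in\Fqh,\ y\in\Fq,\ (x,y)\neq(0,0)\}.
\]
Multiplying $(x,y)$ by an element of $\Fq^*$ does not change the point, so we may always take $y\in\{0,1\}$. The next lemma is standard; the dimension argument is due to Lunardon \cite{Lunardon}.

\begin{Lemma}\label{blocking}
The set $\cL$ meets every line of $\PG(2,q^h)$, and $|\cL|=q^h+q^{h-1}+1$.
\end{Lemma}
\begin{proof}
The vectors $(x,f(x)+y\alpha,y)$ form an $\Fq$-space $U$ of dimension $h+1$. The linear form defining a line restricts to an $\Fq$-linear map $U\to\Fqh$. Its target has dimension $h$, so its kernel is nonzero, and the line meets $\cL$.

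For $y=1$ we get $q^h$ distinct points. For $y=0$ we may scale so that $f(x)\in\{0,1\}$. This gives the $q^{h-1}$ points $(x:1:0)$ with $f(x)=1$ and, as $\ker f\neq\{0\}$, the point $(1:0:0)$.
\end{proof}

\section{\texorpdfstring{$3$-fold}{3-fold} blocking sets}

\subsection{Construction of three disjoint blocking sets}\label{sec:main}

For $\gamma\in\Fqh^*$ consider the projectivity
\[
\varphi_\gamma\colon(x:y:z)\mapsto(\gamma z:x:y).
\]
Its cube multiplies all three coordinates by $\gamma$, so $\varphi_\gamma$ has order $3$. For $k\in\Fq^*$ put
\[
B_k:=\{(k+\alpha)x\ :\ x\in\Fqh,\ f(x)=1-a/k\}.
\]

\begin{Th}\label{disjoint}
If $\gamma\in\Fqh^*$ lies in none of the sets $B_k$, $k\in\Fq^*$, then $\cL\cap\varphi_\gamma(\cL)=\emptyset$.
\end{Th}
\begin{proof}
Suppose that there is a common point
\[
(x:f(x)+y\alpha:y)=(\gamma y':x':f(x')+y'\alpha),
\]
where $y,y'\in\{0,1\}$ and neither $(x,y)$ nor $(x',y')$ is $(0,0)$.
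\begin{enumerate}
\item Let $y'=0$. Then $x=0$, so the point is $(0:\alpha:1)$ and $x'=\alpha f(x')$. Applying $f$ gives $f(x')=f(\alpha)f(x')=0$. Hence $x'=0$, a contradiction.
\item Let $y'=1$, and write $k=f(x')$ and $l=f(x)$. The last coordinate on the right is $k+\alpha\neq0$, so $y=1$, and comparing the other coordinates gives
\[
\gamma=(k+\alpha)x,\qquad x'=(k+\alpha)(l+\alpha).
\]
By \eqref{fcond}, applying $f$ to the second equation gives $k=kl+a$. Since $a\neq0$, we get $k\neq0$ and $f(x)=l=1-a/k$. The first equation now says that $\gamma\in B_k$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{Prop}\label{existence}
At least $q^{h-1}$ elements $\gamma\in\Fqh^*$ satisfy the hypothesis of Theorem \ref{disjoint}.
\end{Prop}
\begin{proof}
There are $q-1$ sets $B_k$, each of size $q^{h-1}$, so at least $q^h-(q-1)q^{h-1}=q^{h-1}$ elements of $\Fqh$ lie in none of them. These elements are nonzero, because $0\in B_a$.
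\end{proof}

\begin{Cor}\label{three}
For some $\gamma\in\Fqh^*$, the sets $\cL$, $\varphi_\gamma(\cL)$ and $\varphi_\gamma^2(\cL)$ are pairwise disjoint blocking sets of size $q^h+q^{h-1}+1$.
\end{Cor}
\begin{proof}
Take $\gamma$ from Proposition \ref{existence}, so that $\cL\cap\varphi_\gamma(\cL)=\emptyset$. The other two intersections are the images of this one under $\varphi_\gamma$ and $\varphi_\gamma^2$, so they are empty too. Lemma \ref{blocking} gives the rest.
\end{proof}

The union of $t$ of these sets is a $t$-fold blocking set of size $t(q^h+q^{h-1}+1)$. This completes the proof of Theorems \ref{main_qh} and \ref{main_pn}.

\begin{Rem}
Write $f(x)=\Tr_{q^h/q}(\lambda x)$ with $\lambda\in\Fqh^*$. The projectivity $(x:y:z)\mapsto(\lambda x:y-\alpha z:z)$ takes $\cL$ to the set of points $(x:\Tr_{q^h/q}(x):y)$, $x\in\Fqh$, $y\in\Fq$. Thus, just as in \cite{source}, our three sets are copies of the trace construction, and in particular they are linear blocking sets of R\'edei type.
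\end{Rem}

\subsection{The case of the cyclic shift}\label{sec:shift}

For $h\geq3$, the three blocking sets of \cite{source} form an orbit of the particular projectivity $\sigma=\varphi_1$. This property is not part of Theorem \ref{main_qh}, but it too can be obtained without a computer.

\begin{Prop}\label{shift}
If $h\geq3$, then $\PG(2,q^h)$ contains a copy $\cL'$ of the trace construction such that $\cL'$, $\sigma(\cL')$ and $\sigma^2(\cL')$ are pairwise disjoint.
\end{Prop}
\begin{proof}
If $\gamma=\beta^3$, then the projectivity $\delta\colon(x:y:z)\mapsto(x:\beta y:\beta^2z)$ satisfies $\delta\varphi_\gamma=\sigma\delta$. So it is enough to find $\alpha$, $f$ and a cube $\gamma$ to which Theorem \ref{disjoint} applies, and to put $\cL'=\delta(\cL)$.

Let $h=3$, and take any $\alpha$ and $f$ as in Section \ref{sec:prelim}. If $q\not\equiv1\pmod3$, then every element of $\F_{q^3}$ is a cube, and Proposition \ref{existence} suffices. Otherwise $q\geq4$, and there are $(q^3-1)/3>q^2$ nonzero cubes, so one of them, say $\gamma_0$, is not in $B_a$. The $\Fq$-subspace $B_a$ contains none of the $q-1$ multiples $c\gamma_0$, $c\in\Fq^*$. Each of the other $q-2$ sets $B_k$ is an affine hyperplane not through $0$, so it contains at most one of them. Hence some $\gamma=c\gamma_0$ lies in no $B_k$. It is a cube, because $X^3-c$ either has a root in $\Fq$ or is irreducible over $\Fq$, and in both cases it has a root in $\F_{q^3}$.

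For $h\geq4$ we use the argument of \cite[Section 4.2]{source}, in coordinate-free form. Take $\alpha$ of degree $h$ over $\Fq$, and consider the $q^{h-3}$ functionals satisfying \eqref{fcond} with $a=1$. For $k\in\Fq^*$, the element $1/(k+\alpha)$ is not in the $\Fq$-span of $1,\alpha,\alpha^2$, since otherwise $\alpha$ would have degree at most $3$. So the condition $1\in B_k$, that is, $f(1/(k+\alpha))=1-1/k$, holds for exactly $q^{h-4}$ of these functionals. As $(q-1)q^{h-4}<q^{h-3}$, there is an $f$ for which $\gamma=1$ lies in no $B_k$.
\end{proof}

\begin{Rem}
Proposition \ref{shift} fails for $q=h=2$. Three disjoint sets of size $7$ would cover $\PG(2,4)$, so one of them would contain the fixed point $(1:1:1)$ of $\sigma$ and would meet its own image. Hence $\sigma$ alone cannot serve for all $q$ and $h$, whereas the family $\varphi_\gamma$ does.
\end{Rem}

\end{document}
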